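# Exact laws for coherent forward scattering in the shaken rotor and in interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent forward scattering (CFS) peak was recently observed in a shaken optical lattice and proposed as a probe of non-ergodicity and symmetry. Its interpretation relies on disorder averages and on statistical assumptions about eigenstates. Here we establish both roles for each individual dynamics, without these assumptions. Averaging over the position and chirp of the launched packet splits the forward and backward peaks into four exactly known signals. Three are necessary and sufficient tests of symmetry. The fourth is the CFS peak, whose long-time contrast is exactly one when the bound states are nondegenerate, whatever the packet width. Our central result is a sharp inequality that forces this peak to form and bounds its onset time by the size of the chaotic sea, the localization length or the diffusion constant. It implies that every shaken rotor that scatters at all develops full contrast, at any modulation strength and Planck constant. For interacting bosons, we show that the contrast equals the mean-square violation of eigenstate thermalization by the one-body density matrix.

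---

An isolated quantum system may fail to explore the states available to it, because of classical barriers, Anderson localization or many-body localization. Its symmetries also leave traces that survive chaotic motion. Both kinds of memory appear in interference. The coherent backscattering (CBS) peak reflects an antiunitary symmetry, and the CFS peak emerges when the wave is confined [1–4].

Cold atoms give access to these effects [5,6]. Arrouas *et al.* [7] observed the CFS peak directly, with a condensate in a shaken lattice and an average over modulation functions. They found that its growth time follows the confinement length, and that time-reversal symmetry enhances it in a bounded chaotic sea. In the localized regime, the finite packet width hid this enhancement.

The theory behind these measurements is statistical. The relation between the peak and the spectral form factor comes from field theory [3] or from a diagonal approximation for disorder averages [8]. The recent analysis of parity and time reversal [9] assumes Porter–Thomas amplitudes that are independent of the quasi-energies. The profile can even depend on the time origin of the drive [10]. To our knowledge, it has not been proved that the deterministic shaken rotor has a CFS peak, and no exact counterpart of the peak is known for interacting particles.

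In this Letter, we address both questions. We move the average from the dynamics to the launched state, derive exact expressions for the peaks, and then prove that the forward peak must grow. The work is analytical, and all proofs are in the Methods.

&nbsp;

The shaken rotor is

$$
\hat H(t)=\frac{\hat p^2}{2}-K\cos\big(\hat x+\varphi(t)\big)F(t), \tag{1}
$$

with $F$ and $\varphi$ continuously differentiable and of period 1. At zero quasi-momentum, the plane waves $|\ell\rangle$ have momenta $\ell\hbar_{\rm eff}$, $\ell\in\mathbb Z$. We write $U$ for the one-period propagator and $U^t_{\ell\ell'}=\langle\ell|U^t|\ell'\rangle$. Unless Eq. (1) is invoked, $U$ may be any unitary operator on this space.

Fix an envelope $w_\ell=w_{-\ell}\ge0$ with $\sum_\ell w_\ell=1$, and set $W=\mathrm{diag}(w_\ell)$. The launched states are

$$
|x,a\rangle=\sum_\ell\sqrt{w_\ell}\,e^{-i(\ell x+a\ell^2)}|\ell\rangle . \tag{2}
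$$

For $a=0$ this is a packet centered at $x$, as in Ref. [7]. The chirp $a$ results from a free flight of duration $2a/\hbar_{\rm eff}$.

After $t$ periods, the state is projected on the image of the launch under $g\in\{1,\mathsf P,\mathsf{PT},\mathsf T\}$, displaced by $q$. Here $\mathsf P$ is parity and $\mathsf T$ is time reversal. The projection requires a second free flight, which can undo any chirp because $a$ is $2\pi$-periodic, then a shift and the inverse of the preparation. Let $S_g(q,t)$ be the resulting probability, averaged over $x$ and $a$ uniformly in $[0,2\pi)$. With $M=W^{1/2}U^tW^{1/2}$, we define:

| $g$ | Detected state | $X_{\ell\ell'}$ | $I_g(q,t)$ |
|---|---|---|---|
| $1$ (CFS) | $\lvert x+q,a\rangle$ | $e^{iq\ell}M_{\ell\ell'}$ | $\sum_{\ell\ne\ell'}X_{\ell\ell}X^*_{\ell'\ell'}$ |
| $\mathsf P$ | $\lvert -x+q,a\rangle$ | $e^{-iq\ell}M_{-\ell,\ell'}$ | $\sum_{\ell\ne\ell'}X_{\ell\ell}X^*_{\ell'\ell'}$ |
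| $\mathsf{PT}$ (CBS) | $\lvert -x+q,-a\rangle$ | $e^{iq\ell}M_{\ell\ell'}$ | $\sum_{\ell\ne\ell'}X_{\ell\ell'}X^*_{\ell'\ell}$ |
| $\mathsf T$ | $\lvert x+q,-a\rangle$ | $e^{-iq\ell}M_{-\ell,\ell'}$ | $\sum_{\ell\ne\ell'}X_{\ell\ell'}X^*_{\ell'\ell}$ |

**Result 1.** *For every $U$, envelope and time,*

$$
S_g(q,t)=B(t)+I_g(q,t),\qquad B(t)=\sum_{\ell,\ell'}|M_{\ell\ell'}|^2 . \tag{3}
$$

Each $I_g$ has zero mean over $q$, so $B$ is the mean of the measured profile. The CFS height is

$$
I_1(0,t)=|\mathrm{tr}\,WU^t|^2-\sum_\ell w_\ell^2|U^t_{\ell\ell}|^2 . \tag{4}
$$

This is a windowed form factor minus a return probability. The relation found approximately for ensembles in Ref. [8] thus becomes exact for a single modulation function. The averaging tool is known: quadratic phases generate mutually unbiased bases [11], and random launches give access to traces [12] and to many-body form factors [13].

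The amplitudes $X_{\ell\ell}$ in the background have no distinct partner to interfere with, like single scattering in CBS. We therefore normalize by the *scattered background*:

$$
B_g(t)=\sum_{\ell\ne\ell'}|X_{\ell\ell'}|^2,\qquad C_g(t)=\frac{I_g(0,t)}{B_g(t)} . \tag{5}
$$

The quantity $B_g$ involves only transition probabilities between plane waves, which time-of-flight imaging measures. Below, $\|\cdot\|$ is the Hilbert–Schmidt norm for matrices.

**Result 2.** *For $g=\mathsf T$ or $\mathsf{PT}$, with $X$ taken at $q=0$,*

$$
B_g(t)-I_g(0,t)=\tfrac12\|X-X^{\rm T}\|^2 . \tag{6}
$$

*If $gUg^{-1}=U^\dagger$, then $I_g(0,t)=B_g(t)$ at all times. If all $w_\ell>0$, equality at $t=1$ implies this symmetry.*

The missing contrast therefore measures the squared distance to the symmetry. In particular, a $\mathsf T$-symmetric rotor has $C_{\mathsf T}=1$ for any localization length and packet width. The blurring encountered in Ref. [7] is absent.

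We next consider infinite-time averages, denoted by an overbar.

**Result 3.** *Let all $w_\ell>0$.*

*(a) If $U$ has no eigenvector, then $\overline{I_1}=\overline{B_1}=0$.*

*(b) If $\overline{B_1}>0$, then $\overline{I_1}(0)/\overline{B_1}\ge1$, with equality if and only if all eigenvalues of $U$ are simple.*

*(c) Suppose that the eigenvalues are simple, with normalized eigenvectors $u_n$. Then $\overline{B_1}>0$ if and only if some $u_n$ is not a plane wave. With $u_n^\pm=\frac12(1\pm\mathsf P)u_n$,*

$$
\overline{I_1}(q)=\sum_{\ell\ne\ell'}e^{iq(\ell-\ell')}\,w_\ell w_{\ell'}\,\overline{|U^t_{\ell\ell'}|^2}, \tag{7}
$$

$$
\overline{B_{\mathsf P}}-\overline{I_{\mathsf P}}(0)=4\sum_n\|W^{1/2}u_n^+\|^2\,\|W^{1/2}u_n^-\|^2 . \tag{8}
$$

Unit contrast thus needs neither chaos nor Gaussian eigenvectors. By Eq. (7), the line shape is exactly the Fourier transform of the weighted distribution of momentum transfers, which fixes the peak width. For a simple pure point spectrum, Eq. (8) vanishes if and only if $U$ commutes with $\mathsf P$.

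Without the chirp, the detected states for $1$ and $\mathsf T$ coincide, as do those for $\mathsf P$ and $\mathsf{PT}$. For Gaussian launches that are real in position space, the corresponding signals add exactly (see Methods). Each symmetry then adds one background to its peak, which accounts for the pattern of single and doubled contrasts in Ref. [7].

&nbsp;

We now turn to the growth of the peak. For an integer $\tau\ge2$, define the time average and the averaged contrast

$$
\langle f\rangle_\tau=\frac{2}{\tau(\tau-1)}\sum_{t=1}^{\tau-1}(\tau-t)f(t),\qquad
\mathcal C_\tau=\frac{\langle I_1(0,\cdot)\rangle_\tau}{\langle B_1\rangle_\tau}.
$$

Contrasts are considered only when their denominator is nonzero. The initial time is excluded, so the launched packet itself does not contribute.

**Result 4.** *For every $U$ and all $\ell\ne\ell'$,*

$$
\big\langle \mathrm{Re}\,U^t_{\ell\ell}\,(U^{t}_{\ell'\ell'})^*\big\rangle_\tau\ \ge\ \tfrac12\big\langle|U^t_{\ell\ell'}|^2+|U^t_{\ell'\ell}|^2\big\rangle_\tau-\frac1{\tau-1}. \tag{9}
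$$

*Consequently,*

$$
\mathcal C_\tau\ \ge\ 1-\frac{1-\sum_\ell w_\ell^2}{2\sum_{t=1}^{\tau-1}(1-t/\tau)B_1(t)} . \tag{10}
$$

*The constant in this bound is optimal.*

The peak must therefore form once the scattered background, summed over time, becomes large. Form factors have been related to return probabilities semiclassically [14], and Vikram and Galitski proved a universal *upper* bound of this type [15]. Equation (10) is a *lower* bound, which is what the existence of the peak requires.

To obtain time scales, take a flat envelope on $L$ consecutive momenta and launch a plane wave chosen uniformly among them. Let $r(t)$ be the probability of finding it unchanged, and $\mathcal P(t)$ that of finding it at another momentum of the window. Let $\epsilon_m$ be the $\tau$-averaged probability of a transfer $|\Delta\ell|>m$. Finally, let $\mathcal C^{(m)}_\tau$ be the contrast at angular resolution $1/m$, obtained by keeping the Fourier components of $I_1(q)$ of order at most $m$. Then

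$$
1-\frac{1}{\langle\mathcal P\rangle_\tau}\left[\epsilon_m+\frac{\min(2m,L-1)}{\tau-1}\right]\ \le\ \mathcal C_\tau^{(m)}\ \le\ \frac{2m\,\langle r\rangle_\tau}{\langle\mathcal P\rangle_\tau}. \tag{11}
$$

The right inequality shows that a peak of finite width forces the atoms to return. The left one covers three regimes, in which we take $\langle\mathcal P\rangle_\tau$ to be of order one.

- **Bounded sea.** If the atoms stay within the window, the choice $m=L-1$ gives $1-\mathcal C_\tau\le (L-1)/[(\tau-1)\langle\mathcal P\rangle_\tau]$. The peak forms within a time of order $L$.
- **Localization.** If $\epsilon_m\le c\,e^{-m/\xi}$ with $\xi\ge1$, take $m=\lceil\xi\ln(\tau/\xi)\rceil$. For $\tau\gg\xi$, the contrast falls short of one by at most $O[(\xi/\tau)\ln(\tau/\xi)]$. This is also the $\tau$ dependence of the averaged field-theory form factor of the unitary class [3].
- **Diffusion.** If the mean-square transfer is at most $2Dt$ with $D\ge1$, then $\epsilon_m\le2D\tau/m^2$. For $\tau\gg D$, the choice $m=\lceil(2D\tau^2)^{1/3}\rceil$ bounds the shortfall by $O[(D/\tau)^{1/3}]$.

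The first two cases prove, as upper bounds, the onset times $t_H\sim L$ and $t_H\sim\xi$ used in Ref. [7]. The third is a rigorous counterpart of the estimate $t_H\sim D$ of Chirikov, Izrailev and Shepelyansky [16], and does not assume localization.

For the shaken rotor, the existence of the peak needs no transport hypothesis at all.

**Result 5.** *Let all $w_\ell>0$. Either*

$$
\liminf_{\tau\to\infty}\mathcal C_\tau\ge1, \tag{12}
$$

*or every plane wave is an eigenvector of $U$ or has a purely absolutely continuous spectral measure. In particular, Eq. (12) holds for the shaken rotor (1), for all $K$, $\hbar_{\rm eff}$, $F$ and $\varphi$, unless $U$ is diagonal in momentum.*

In the exceptional case, nothing is scattered. Result 5 also clarifies what the peak certifies. Full contrast is reached even for a purely singular continuous spectrum, for which every packet escapes on average. Bound states are certified by an *absolute* peak height whose time average does not vanish, as in Result 3.

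&nbsp;

Finally, we consider $N$ bosons in $L\ge2$ modes. Their Floquet operator $\mathcal U$ is any unitary on the space of dimension $d=\binom{N+L-1}{N}$, so the interactions are arbitrary. We launch a condensate $\psi^{\otimes N}$, with the orbital $\psi$ uniform on the unit sphere of $\mathbb C^L$.

Let $g$ be a unitary or antiunitary map of orbitals, and let $f_g(t)$ be the mean fraction of atoms found in $g\psi$. An orbital unrelated to the launch holds a mean fraction $1/L$, so we define

$$
\Gamma_g(t)=\frac{L+1}{L-1}\,\big[Lf_g(t)-1\big],\qquad \kappa=\frac{N(N+L)}{L(L+1)} .
$$

Let $Q_\alpha$ be an orthonormal basis of the operators commuting with $\mathcal U$. Let $z_\alpha\in[0,1]$ be the squared norm of the projection of $Q_\alpha$ on the traceless one-body operators.

**Result 6.** *For every $\mathcal U$,*

$$
\overline{\Gamma_1}=\frac1{L-1}\sum_\alpha z_\alpha,\qquad
\langle\Gamma_1\rangle_\tau\ge\overline{\Gamma_1}-\frac{L+1}{\tau-1}. \tag{13}
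$$

*If the spectrum is simple and $\gamma_n$ is the one-body density matrix of eigenstate $n$, with $\mathrm{tr}\,\gamma_n=N$, then*

$$
\overline{\Gamma_1}=\frac{\sum_n\|\gamma_n-N/L\|^2}{(L-1)\kappa d},\qquad
\overline{\Gamma_1}-\overline{\Gamma_g}=\frac{\sum_n\|\gamma_n-g\gamma_ng^{-1}\|^2}{2(L-1)\kappa d}. \tag{14}
$$

The forward contrast is thus the mean-square distance of the $\gamma_n$ from their infinite-temperature value. The peak associated with $g$ is its twin exactly when every $\gamma_n$ has the symmetry $g$.

For nondegenerate eigenstates that are Fock states of some orbitals, $\overline{\Gamma_1}=1$, however strong the density–density interactions. If $L-1$ orthonormal integrals of motion have one-body weight at least $z$, as expected for many-body localization, then $\overline{\Gamma_1}\ge z$. For Haar-random eigenstates, the mean contrast is $(L+1)/(d+1)$, which is exponentially small at fixed filling. Interactions therefore let the peak distinguish a chaotic box from a localized system, although both give unit contrast for one particle.

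The time scale in Eq. (13) is $L$, and not the many-body Heisenberg time $d$. An absent peak at $\tau\gg L$ certifies one-body eigenstate thermalization in the mean-square sense. The argument adapts the Mazur–Suzuki projection [17] and finite-time autocorrelation bounds [18]. Related eigenstate diagnostics are the one-body occupation spectrum [19] and the plateau of the partial form factor [13].

In conclusion, the CFS peak and its three symmetry partners obey exact laws for each individual dynamics, and unitarity forces the forward peak to form whenever the scattered background persists. These laws concern the randomized launch and matched detection described here, which remain to be implemented. They bound the onset time from above only, and they do not prove that a given rotor or interacting model is localized. They do establish what a measured peak implies, without a statistical model of the system.

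## Methods

### Average over launches

Set $\theta_\ell=\ell x+a\ell^2$. The average of $e^{i(\theta_{\ell_1}+\theta_{\ell_2}-\theta_{\ell_3}-\theta_{\ell_4})}$ vanishes unless

$$
\ell_1+\ell_2=\ell_3+\ell_4,\qquad \ell_1^2+\ell_2^2=\ell_3^2+\ell_4^2 .
$$

These equations imply $\ell_1\ell_2=\ell_3\ell_4$, so the two pairs are the roots of the same quadratic. The average is therefore

$$
\delta_{\ell_1\ell_3}\delta_{\ell_2\ell_4}+\delta_{\ell_1\ell_4}\delta_{\ell_2\ell_3}-\delta_{\ell_1\ell_2}\delta_{\ell_2\ell_3}\delta_{\ell_3\ell_4}. \tag{A1}
$$

After relabeling $\ell\to-\ell$ for $\mathsf P$ and $\mathsf T$, the detection amplitudes are

$$
\sum_{\ell,\ell'}X_{\ell\ell'}e^{i(\theta_\ell-\theta_{\ell'})}\quad(g=1,\mathsf P),\qquad
\sum_{\ell,\ell'}X_{\ell\ell'}e^{-i(\theta_\ell+\theta_{\ell'})}\quad(g=\mathsf{PT},\mathsf T).
$$

Take the squared modulus and apply Eq. (A1). One pairing gives $\|X\|^2=B$. The other gives $|\mathrm{tr}X|^2$ in the first case and $\sum X_{\ell\ell'}X^*_{\ell'\ell}$ in the second. The last term of Eq. (A1) removes $\ell=\ell'$ from these sums.

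This proves Result 1 for finite envelopes. In general, truncated packets converge in norm uniformly in $(x,a)$, and each term of $B$ and $I_g$ is bounded by $w_\ell w_{\ell'}$. The identity therefore passes to the limit.

For an envelope on $L$ consecutive momenta, the same argument works modulo any odd prime $Q\ge L$. The $Q^2$ launches with $x,a\in(2\pi/Q)\mathbb Z_Q$ then give the exact average.

### Antiunitary symmetries

Expanding the norm gives $\|X-X^{\rm T}\|^2=2B_g-2I_g$, which is Eq. (6).

The operator $\mathsf{PT}$ is complex conjugation in the momentum basis. Hence $\mathsf{PT}$ symmetry means $U^{\rm T}=U$, and $\mathsf T$ symmetry means $U^{\rm T}=\mathsf PU\mathsf P$. Both relations pass to $U^t$. Since $W$ is diagonal and even, they make $X=M$ and $X=\mathsf PM$ symmetric, respectively. If all $w_\ell>0$, the factors $\sqrt{w_\ell w_{\ell'}}$ can be divided out at $t=1$, which gives the converse.

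### Long-time limits

Let $\Pi_\lambda$ be the eigenprojectors of $U$, and set $G_\lambda=W^{1/2}\Pi_\lambda W^{1/2}\ge0$.

Wiener's theorem states that, for finite complex measures on the circle, the time average of $\hat\mu(t)\hat\nu(t)^*$ is $\sum_\lambda\mu(\{\lambda\})\nu(\{\lambda\})^*$. We apply it to the spectral measures of $U$. Dominated convergence, with the bound $w_\ell w_{\ell'}$, gives

$$
\overline{I_1}(q)=\sum_\lambda\sum_{\ell\ne\ell'}e^{iq(\ell-\ell')}(G_\lambda)_{\ell\ell}(G_\lambda)_{\ell'\ell'},\qquad
\overline{B_1}=\sum_\lambda\sum_{\ell\ne\ell'}|(G_\lambda)_{\ell\ell'}|^2 .
$$

Statement (a) follows at once.

The difference $\overline{I_1}(0)-\overline{B_1}$ is a sum of $2\times2$ principal minors of positive matrices, so it is nonnegative. It vanishes exactly when each $G_\lambda$ has rank at most one. Since $W^{1/2}$ is injective, this proves (b).

For simple eigenvalues, $G_n=|v_n\rangle\langle v_n|$ with $v_n=W^{1/2}u_n$. Then $(G_n)_{\ell\ell}(G_n)_{\ell'\ell'}=|(G_n)_{\ell\ell'}|^2$, which gives Eq. (7). Moreover, $\overline{B_1}>0$ exactly when some $v_n$ has two nonzero components.

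Finally, $B_{\mathsf P}-I_{\mathsf P}(0)=\|M\|^2-|\mathrm{tr}\,\mathsf PM|^2$. Its time average is $\sum_n(\|v_n\|^4-\langle v_n|\mathsf P|v_n\rangle^2)$. Splitting $v_n$ into even and odd parts gives Eq. (8).

### Real launches

Take the unnormalized state $\psi=W^{1/2}\zeta$, where $\zeta$ is a centered Gaussian sequence with $\zeta_{-\ell}=\zeta_\ell^*$ and $\mathbb E\,\zeta_\ell\zeta^*_{\ell'}=\delta_{\ell\ell'}$. This state is real in position space. Wick's theorem gives

$$
\mathbb E|\zeta^\dagger X\zeta|^2=\|X\|^2+|\mathrm{tr}X|^2+\sum_{\ell,\ell'}X_{\ell\ell'}X^*_{-\ell',-\ell}.
$$

Define $A_g=B+I_g(0)-B_g$. The choices $X=M$ and $X=\mathsf PM$ yield

$$
\mathbb E|\langle\psi|U^t|\psi\rangle|^2=B+A_1+A_{\mathsf T},\qquad
\mathbb E|\langle\mathsf P\psi|U^t|\psi\rangle|^2=B+A_{\mathsf P}+A_{\mathsf{PT}} .
$$

For simple eigenvalues, Results 2 and 3 give $\overline{A_g}=\overline B$ for $g=1$ and for every symmetry $g$ of $U$.

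### Growth inequality

Consider the unitary $V=U\otimes U^\dagger$ and the antisymmetric state $\Phi=(|\ell,\ell'\rangle-|\ell',\ell\rangle)/\sqrt2$. Direct expansion gives

$$
h(t)\equiv\langle\Phi|V^t|\Phi\rangle=\mathrm{Re}\,U^t_{\ell\ell}(U^t_{\ell'\ell'})^*-\tfrac12\big(|U^t_{\ell\ell'}|^2+|U^t_{\ell'\ell}|^2\big).
$$

This function is real, hence even in $t$, and $h(0)=1$. Therefore

$$
0\le\Big\|\sum_{s=0}^{\tau-1}V^s\Phi\Big\|^2=\tau+\tau(\tau-1)\langle h\rangle_\tau ,
$$

which is Eq. (9). Multiplying by $w_\ell w_{\ell'}$ and summing over $\ell\ne\ell'$ gives

$$
\langle I_1(0)\rangle_\tau\ge\langle B_1\rangle_\tau-\frac{1-\sum_\ell w_\ell^2}{\tau-1}. \tag{A2}
$$

This is Eq. (10). Being linear, Eq. (A2) also holds after any average over modulation functions or quasi-momenta.

To see that the constant is optimal, take a flat envelope and let $U$ permute its $L$ plane waves cyclically. For $1\le t<L$, we have $I_1=0$ and $B_1=1/L$. Equation (A2) is then an equality at $\tau=L$.

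The circular unitary ensemble also saturates the bound as $\tau\to\infty$. Its form factor is $\mathbb E|\mathrm{tr}\,U^t|^2=\min(t,L)$ [20], so $2\sum_{t\ge1}\mathbb E[B_1-I_1(0)]=1-1/L$.

For the lower bound in Eq. (11), we sum Eq. (9) only over window pairs with $0<|\ell-\ell'|\le m$. Their total weight is at most $\min(2m,L-1)/L$. Their contribution to $\langle B_1\rangle_\tau=\langle\mathcal P\rangle_\tau/L$ is at least $(\langle\mathcal P\rangle_\tau-\epsilon_m)/L$.

For the upper bound, we use $2\,\mathrm{Re}\,U^t_{\ell\ell}(U^t_{\ell'\ell'})^*\le|U^t_{\ell\ell}|^2+|U^t_{\ell'\ell'}|^2$. Each momentum has at most $2m$ partners, so the filtered height is at most $2mr/L$.

### Singular spectrum

If $\sum_{t\ge1}B_1(t)=\infty$, the denominator in Eq. (10) diverges by monotone convergence, and Eq. (12) follows.

Suppose instead that the sum is finite. Since all $w_\ell>0$ and $U^{-t}_{\ell\ell'}=(U^t_{\ell'\ell})^*$, the sequence $U^t_{\ell\ell'}$ is square summable over $t\in\mathbb Z$ for every $\ell\ne\ell'$. The corresponding spectral measure then has an $L^2$ density and no singular part.

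Let $E_s(\Delta)$ be the singular part of the spectral projector of $U$ on a Borel set $\Delta$. We have just shown that it is diagonal in momentum. Since it is a projector, the measure $\langle\ell|E_s(\cdot)|\ell\rangle$ takes only the values 0 and 1. Such a measure on the circle is either zero or a unit point mass. In the first case $|\ell\rangle$ is absolutely continuous, and in the second it is an eigenvector. This proves the alternative in Result 5.

### Application to the shaken rotor

It remains to exclude absolutely continuous spectrum for Eq. (1). Results of this kind are known for driven systems [21]. We give a short proof along the lines of Guarneri and Last [22].

Let $\psi$ be a finite combination of plane waves. Its energy obeys $d\langle\hat H\rangle/dt=\langle\partial_t\hat H\rangle$. The potential and its time derivative are bounded, so

$$
\sum_\ell\ell^2|\langle\ell|U^t\psi\rangle|^2\le c_\psi(1+t).
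$$

Let $\chi_\tau$ project on $|\ell|\le\tau^{2/3}$. Then $\|(1-\chi_\tau)U^t\psi\|\to0$ as $\tau\to\infty$, uniformly for $0\le t<\tau$. Such vectors are dense and $U$ is unitary, so the same limit holds for every vector.

If the absolutely continuous subspace were nonzero, restriction to a suitable spectral set would give a unit vector $v$ with a bounded spectral density $\rho$. Represent the projection of $|\ell\rangle$ on the cyclic subspace of $v$ by a function $b_\ell$, so that $\int|b_\ell|^2\rho\,d\lambda/2\pi\le1$. Parseval's identity gives

$$
\sum_{t\in\mathbb Z}|\langle\ell|U^tv\rangle|^2=\int|b_\ell|^2\rho^2\,\frac{d\lambda}{2\pi}\le\sup\rho .
$$

Hence

$$
\frac1\tau\sum_{t=0}^{\tau-1}\|\chi_\tau U^tv\|^2\le\frac{2\tau^{2/3}+1}{\tau}\,\sup\rho\ \longrightarrow\ 0 .
$$

By the previous paragraph this average tends to one, a contradiction. If Eq. (12) fails, every plane wave is therefore an eigenvector, and $U$ is diagonal.

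### Interacting bosons

For an $L\times L$ matrix $A$, write $\hat A=\sum A_{jk}a_j^\dagger a_k$. Many-body operators carry the inner product $(Y,Z)=\mathrm{tr}(Y^\dagger Z)/d$.

By Schur's lemma, the average of $(|\psi\rangle\langle\psi|)^{\otimes(N+1)}$ is the symmetrizer $\mathcal S_{N+1}$ divided by its rank $(N+L)d/(N+1)$. In terms of the transpositions $\sigma_{j,N+1}$,

$$
\mathcal S_{N+1}=\frac1{N+1}\Big(1+\sum_{j=1}^N\sigma_{j,N+1}\Big)\mathcal S_N .
$$

Tracing the last factor against $A$ gives, on the $N$-boson space,

$$
\mathbb E\Big[\langle\psi|A|\psi\rangle\,(|\psi\rangle\langle\psi|)^{\otimes N}\Big]=\frac{\mathrm{tr}A+\hat A}{(N+L)\,d}. \tag{A3}
$$

Let $J_b$, $b=1,\dots,L^2-1$, be an orthonormal basis of traceless Hermitian matrices, and set $J_b^g=gJ_bg^{-1}$. For unitary or antiunitary $g$,

$$
|g\psi\rangle\langle g\psi|=\frac1L+\sum_b\langle\psi|J_b|\psi\rangle\,J_b^g .
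$$

We insert this expansion into $f_g$ and use Eq. (A3). With $Y(t)=\mathcal U^{-t}Y\mathcal U^t$, we obtain

$$
\Gamma_g(t)=\frac1{(L-1)\kappa}\sum_b\big(\hat J_b,\hat J_b^g(t)\big). \tag{A4}
$$

The form $(\hat A,\hat A')$ on traceless Hermitian matrices is invariant under unitary conjugation, so it is proportional to $\mathrm{tr}AA'$. The value $\Gamma_1(0)=L+1$ fixes the constant to be $\kappa$. The operators $e_b=\hat J_b/\sqrt\kappa$ are thus orthonormal.

Time averaging acts as the orthogonal projection $\mathcal E$ onto the operators commuting with $\mathcal U$. Therefore

$$
(L-1)\overline{\Gamma_1}=\sum_b(\mathcal Ee_b,\mathcal Ee_b)=\sum_{\alpha,b}|(Q_\alpha,e_b)|^2=\sum_\alpha z_\alpha .
$$

The finite average $\tau^{-1}\sum_{s=0}^{\tau-1}e_b(s)$ also projects onto $\mathcal Ee_b$, so its norm is at least that of $\mathcal Ee_b$. Summing the squared norms over $b$ gives

$$
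\frac{L+1}{\tau}+\frac{\tau-1}{\tau}\langle\Gamma_1\rangle_\tau\ge\overline{\Gamma_1}.
$$

Since $\overline{\Gamma_1}\ge0$, this completes the proof of Eq. (13).

For a simple spectrum, $\mathcal E$ keeps the diagonal elements $\langle n|\hat J_b|n\rangle=\mathrm{tr}(J_b\gamma_n)$. Set $\delta_n=\gamma_n-N/L$. Equation (A4) and the completeness of the $J_b$ yield

$$
\overline{\Gamma_g}=\frac{1}{(L-1)\kappa d}\sum_n\mathrm{tr}\big(\delta_n\,g\delta_ng^{-1}\big).
$$

Conjugation by $g$ preserves the norm, and both identities in Eq. (14) follow.

For a Fock eigenbasis, $\mathcal E$ fixes the $L-1$ diagonal generators and annihilates the others, so $\overline{\Gamma_1}=1$. For Haar-random eigenvectors, $\mathbb E\langle n|e_b|n\rangle^2=1/(d+1)$, so the mean contrast is $(L+1)/(d+1)$.

## References

[1] T. Karpiuk, N. Cherroret, K. L. Lee, B. Grémaud, C. A. Müller, and C. Miniatura, Phys. Rev. Lett. **109**, 190601 (2012).

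[2] K. L. Lee, B. Grémaud, and C. Miniatura, Phys. Rev. A **90**, 043605 (2014).

[3] T. Micklitz, C. A. Müller, and A. Altland, Phys. Rev. Lett. **112**, 110602 (2014); M. Marinho and T. Micklitz, Phys. Rev. B **97**, 041406(R) (2018).

[4] S. Ghosh, C. Miniatura, N. Cherroret, and D. Delande, Phys. Rev. A **95**, 041602 (2017).

[5] G. Lemarié, C. A. Müller, D. Guéry-Odelin, and C. Miniatura, Phys. Rev. A **95**, 043626 (2017).

[6] C. Hainaut *et al.*, Nat. Commun. **9**, 1382 (2018).

[7] F. Arrouas *et al.*, *Probing non-ergodicity and symmetry via coherent forward scattering in a shaken rotor*, arXiv:2503.01777.

[8] M. Martinez, G. Lemarié, B. Georgeot, C. Miniatura, and O. Giraud, SciPost Phys. **14**, 057 (2023).

[9] J. Hébraud *et al.*, *Symmetry-induced logarithmic relaxation in the quantum kicked rotor*, arXiv:2603.01707.

[10] H. Thomas, J. Hébraud, B. Georgeot, G. Lemarié, C. Miniatura, and O. Giraud, arXiv:2503.02517.

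[11] W. K. Wootters and B. D. Fields, Ann. Phys. **191**, 363 (1989); A. Klappenecker and M. Rötteler, *Mutually unbiased bases are complex projective 2-designs*, Proc. IEEE ISIT (2005).

[12] M. A. Nielsen, Phys. Lett. A **303**, 249 (2002).

[13] L. K. Joshi, A. Elben, A. Vikram, B. Vermersch, V. Galitski, and P. Zoller, Phys. Rev. X **12**, 011018 (2022). For symmetry detection through form factors, see C. Bai, Z. Zhou, B. Lapierre, and S. Ryu, arXiv:2604.01296.

[14] M. V. Berry, Proc. R. Soc. A **400**, 229 (1985); J. T. Chalker, I. V. Lerner, and R. A. Smith, Phys. Rev. Lett. **77**, 554 (1996).

[15] A. Vikram and V. Galitski, *Exact universal bounds on quantum dynamics and fast scrambling*, arXiv:2212.14021.

[16] B. V. Chirikov, F. M. Izrailev, and D. L. Shepelyansky, Sov. Sci. Rev. C **2**, 209 (1981).

[17] P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).

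[18] A. Vikram, *Bypassing eigenstate thermalization with experimentally accessible quantum dynamics*, arXiv:2503.07729.

[19] S. Bera, H. Schomerus, F. Heidrich-Meisner, and J. H. Bardarson, Phys. Rev. Lett. **115**, 046603 (2015).

[20] F. Haake, *Quantum Signatures of Chaos* (Springer).

[21] J. S. Howland, Ann. Inst. Henri Poincaré A **50**, 309 (1989).

[22] I. Guarneri, Europhys. Lett. **10**, 95 (1989); Y. Last, J. Funct. Anal. **142**, 406 (1996).
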